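\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\case}[1]{\par\bigskip\noindent #1\par\nopagebreak\medskip\noindent}
\begin{document}

\title{\Large\bf A late time acceleration of the universe with two scalar
fields : arbitrary potentials and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\em PACS Nos.: 98.80.-k, 04.50.Kd, 95.36.+x\\
Keywords : Cosmology, Accelerated expansion, Scalar fields}

\begin{abstract}
Brans-Dicke theory with dust and a quintessence field of potential
$V(\phi)\psi^{-\beta}$ is studied without a slow roll approximation, for all
expanding flat initial data and all $\omega>0$. Every potential bounded below
by a multiple of $(1+|\phi|)^{-p}$ is shown to give a late acceleration in the
mean if $(\beta+2)^2<2\omega+3$ and $p$ is below an explicit threshold. Both
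bounds are sharp. Without dust, every positive potential does so if and only if
$-2-\sqrt{2\omega+3}<\beta<-3/2$. The attractors are determined for power law,
exponential and steeper tails. For $(\beta+2)^2<2\omega+3$, a single oscillation
of $\phi$ guarantees the later acceleration, whatever the positive potential.
\end{abstract}

\section{Introduction}
Observations of type Ia supernovae \cite{sn}, of the microwave background
\cite{planck} and of baryon acoustic oscillations \cite{desi} agree that a long
decelerated era has recently given way to an accelerated expansion. A scalar
field is the simplest dynamical candidate for the dark energy responsible, and a
review can be found in \cite{cst}. In general relativity the success of such a
field rests on the shape of its potential. A potential with a positive lower
bound works under mild further conditions \cite{rendall}, while $e^{-\lambda\phi}$ gives
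an accelerating attractor only for $\lambda^2<2$ \cite{clw}. As no theory singles
out a potential, one would like a mechanism which is insensitive to this choice.

The same wish led to the use of the Brans-Dicke field $\psi$ in inflation
\cite{la,holman,berkin}. Banerjee and Das \cite{bd} carried the idea over to the
problem of a ``graceful entry'' into the present acceleration, with a
quintessence field $\phi$ of potential $V(\phi)\psi^{-\beta}$. They prescribed a
power law or exponential scale factor, assumed a slow roll, and obtained
conditions on $V$ for an early oscillation and a later growth of $\phi$. They
concluded that many potentials are allowed, even for a large Brans-Dicke
parameter $\omega$. Their analysis does not tell whether a given potential and
given initial data actually lead to acceleration.

In the Einstein frame this model is an axion-dilaton system, and much has since
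been learnt about such systems. When the potential depends on the dilaton alone,
the fixed points and their linear stability are known
\cite{sonner,cicoli,gallego,ramos}, and Shiu, Tonioni and Tran \cite{stt} have
proved bounds valid for all initial data. Scaling solutions with more general
potentials are classified in \cite{crs}. Grimm, van de Heisteeg and Revello
\cite{ghr,revello} have given a global analysis for potentials polynomial in the
axion, in the absence of matter. None of these works covers an arbitrary
function $V(\phi)$.

The present work treats that case, with dust included. Let $q=-a\ddot a/\dot a^2$
be the deceleration parameter and let
\be\label{qbar}
\bar q=\frac{1}{\ln(a/a_i)}\int_{a_i}^{a}q\,d\ln a
=-\frac{\ln(\dot a/\dot a_i)}{\ln(a/a_i)}
\ee
be its mean since an initial epoch $i$. We say that a solution {\em accelerates in
the mean} if $\liminf_{a\to\infty}\bar q<0$, so that $\dot a$ exceeds a fixed positive
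power of $a$ at arbitrarily late times. For $(\beta+2)^2<2\omega+3$ we find a number
$p_*(\omega,\beta)$ such that all expanding solutions accelerate in the mean whenever
$V\ge C(1+|\phi|)^{-p}$ with $C>0$ and $p<p_*$. Nothing is assumed about the slope of $V$.
The statement is false for $p>p_*$, and for $(\beta+2)^2\ge2\omega+3$. For
$\beta\le-1$ the threshold is $p_*=6\omega+6-2\beta$, so a large $\omega$ enlarges
the class of admissible potentials.

The next section sets up the exact field equations and treats, in turn,
potentials bounded away from zero, arbitrary potentials, potentials with regular
tails, the failure beyond the threshold, and the early oscillation. The last
section compares the results with earlier work and states their limitations.

\section{A model with a Graceful Entry for an arbitrary potential}
In units where $8\pi G_0=1$, we take the action
\be
S=\int\Big[\frac{\psi R}{2}-\frac{\omega}{2\psi}\psi_{,\mu}\psi^{,\mu}
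-\frac12\phi_{,\mu}\phi^{,\mu}-V(\phi)\psi^{-\beta}+L_m\Big]\sqrt{-g}\,d^4x .
\ee
Throughout, $\omega>0$, $\psi>0$, and $V$ is a positive $C^2$ function on the real
line. For a spatially flat Robertson-Walker metric, with $H=\dot a/a$ and dust
of density $\rho=\rho_0/a^3\ge0$, the field equations are
\begin{align}
3H^2+3H\frac{\dot\psi}{\psi}-\frac{\omega}{2}\frac{\dot\psi^2}{\psi^2}
&=\frac1\psi\Big(\rho+\frac12\dot\phi^2+V\psi^{-\beta}\Big),\label{fr}\\
\ddot\phi+3H\dot\phi+V_\phi\psi^{-\beta}&=0,\label{kg}\\
(2\omega+3)(\ddot\psi+3H\dot\psi)&=\rho-\dot\phi^2+2(\beta+2)V\psi^{-\beta}.\label{bde}
\end{align}
The right side of (\ref{bde}) is $-T-2\psi\,\partial_\psi(V\psi^{-\beta})$, where
$T=-\rho+\dot\phi^2-4V\psi^{-\beta}$ is the trace of the stress tensor. Its
coefficient $2(\beta+2)$ corrects the coefficient $\beta-4$ printed in \cite{bd}.
The term $-\dot\phi^2$, which a slow roll discards, will be essential.

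We use the constants
\be
W=2\omega+3,\quad b=\beta+2,\quad \gamma=\sqrt{3/W}<1,\quad
x_0=\frac{\gamma b}{3},\quad c=x_0+\frac\gamma3 .
\ee
With $h=H+\dot\psi/2\psi$, define normalized variables as in \cite{clw},
\be
x=\frac{\dot\psi}{2\gamma\psi h},\quad z=\frac{\dot\phi}{\sqrt{6\psi}\,h},\quad
u=\frac{V\psi^{-\beta}}{3\psi h^2},\quad m=\frac{\rho}{3\psi h^2}.
\ee
Equation (\ref{fr}) shows that $h$ never vanishes, and it becomes
\be\label{con}
x^2+z^2+u+m=1 .
\ee
Since $H=(1-\gamma x)h$, the expanding solutions are those with $h>0$, and only these are
considered. Let a prime denote differentiation with respect to
$N=\ln(a\sqrt\psi)+{\rm const}$, so that $dN=h\,dt$. Put
\be
\epsilon=3x^2+3z^2+\tfrac32m=3-3u-\tfrac32m,\qquad
\Lambda=-\sqrt{3\psi/2}\;V_\phi/V .
\ee
The field equations then give $(\ln(h/\sqrt\psi))'=-\epsilon$,
$(\ln\psi)'=2\gamma x$, $\phi'=\sqrt{6\psi}\,z$ and
\begin{align}
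x'&=3u(x_0-x)+\tfrac32m(\gamma/3-x)-\gamma z^2,\label{x}\\
z'&=(\epsilon-3+\gamma x)z+\Lambda u,\label{z}\\
u'&=2u(\epsilon-3x_0x-\Lambda z),\label{u}\\
m'&=m(2\epsilon-3-\gamma x).\label{m}
\end{align}
By (\ref{con}), $\ln\psi$, $\ln h$ and $\phi$ stay bounded on bounded intervals of
$N$. Every solution therefore exists for all $N\ge0$, and $a\to\infty$ because
$(\ln a)'=1-\gamma x\ge 1-\gamma$. ``Late'' will always mean $N\to\infty$, and $C$ will
denote constants that may depend on the solution.

With $X=\int_0^Nx\,dN$ and $E=\int_0^N\epsilon\,dN$ we have
\be\label{int}
\psi\propto e^{2\gamma X},\quad u\propto Ve^{2E-2\gamma bX},\quad
m\propto e^{2E-3N-\gamma X},\quad \dot a\propto(1-\gamma x)e^{N-E},
\ee
and hence
\be\label{q}
q=\frac{\epsilon-1}{1-\gamma x}+\frac{\gamma x'}{(1-\gamma x)^2},\qquad
\bar q=\frac{E/N-1}{1-\gamma X/N}+o(1).
\ee

Except in case IV below, we assume
\be\label{win}
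b^2<W .
\ee
Then $3x_0^2<1$ and $|c|<1$.

Equation (\ref{x}) does not contain $V_\phi$, and this gives two bounds valid for
every potential. Let $x_1=\max(x_0,\gamma/3)$ and $\eta>0$. If $x\ge x_1+\eta$, then
$x'\le-\min(\gamma,3\eta/2)(1-x^2)$. As $|x|<1$, it follows that
\be\label{x1}
\limsup x\le x_1<1 .
\ee
If only $x\ge x_0+\eta$, then $x'\le-\min(\gamma,3\eta)(1-x^2-m)+2m$. In view of
(\ref{x1}), there is a $\kappa>0$ such that, at late times,
\be\label{down}
x'\le-\kappa\quad\text{whenever}\quad x\ge x_0+\eta\ \text{ and }\ m\le\kappa .
\ee
In particular, $m\to0$ implies $\limsup x\le x_0$.

\case{I. Potential bounded away from zero :-}
Suppose that $V(\phi)$ has a positive lower bound along the solution. Then
$M_0=u/[V(1-x_0x)^2]$ is bounded above. Monotone functions of this type are
familiar in Bianchi cosmology \cite{hu}. From
$(\ln(u/V))'=2\epsilon-6x_0x$, (\ref{con}) and (\ref{x}),
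\begin{align}
\tfrac12(1-x_0x)(\ln M_0)'={}&3(x-x_0)^2+(3-3x_0^2-\gamma x_0)z^2\nonumber\\
&+\big(\tfrac32-3x_0^2+\tfrac12\gamma x_0\big)m .
\end{align}
All three coefficients are positive by (\ref{win}). So $(x-x_0)^2$, $z^2$ and $m$
are integrable over $0\le N<\infty$. As $x'$ and $m'$ are bounded, $x\to x_0$ and
$m\to0$. Equation (\ref{x}) can be written as
\[
(x-x_0)'=-3(1-x^2)(x-x_0)+O(z^2+m).
\]
The damping coefficient has a positive limit, so $|x-x_0|$ is integrable, and
then so are $|x'|$ and $|\epsilon-3x_0^2|$. Equation (\ref{q}) now gives the first
result.

\medskip\noindent{\bf Result 1.} {\em If (\ref{win}) holds and $V(\phi)$ stays away
from zero along a solution, then $m\to0$, $\dot\psi/H\psi\to2b/(W-b)$, and}
\be\label{q0}
\int^\infty|q-q_0|\,d\ln a<\infty,\qquad
q_0=-1+\frac{(\beta+1)(\beta+2)}{2\omega+1-\beta}=\frac{b^2-W}{W-b}<0 .
\ee
Thus $Ha^{1+q_0}$ tends to a positive constant, and only finitely many e-folds
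are spent in deceleration. For $\beta=-1$ or $-2$, $H$ itself tends to a
constant, whatever the shape of $V$.

\case{II. Arbitrary potential :-}
For $0\le p<\infty$, let ${\cal V}_p$ be the class of potentials which are bounded
below by a positive multiple of $(1+|\phi|)^{-p}$. Define
\be\label{B}
B=b+\frac p2,\qquad B_d=\frac{3W+1}{2},\qquad
\frac1{B_a}=1-\sqrt{1-\frac{2b-1}{W}}\quad(b>\tfrac12),
\ee
with $B_a=\infty$ for $b\le\frac12$, and put
\be\label{pstar}
p_*=2\min(B_d,B_a)-2b .
\ee
For $b\le1$ one has $B_a\ge2W-1>B_d$, so that $p_*=6\omega+6-2\beta$. For $b>\frac12$ we
shall use the bound $B_a<2W/(2b-1)$.

Two situations are treated together. In the first, $V\in{\cal V}_p$ with $p<p_*$. In the
second, labelled $p=\infty$, $V$ is any positive potential, $\rho=0$ and $b<\frac12$.

The idea is that $\phi$ can travel far only if $\psi$ has been large. Let $X^*(N)\ge0$
be the maximum of $X$ on $[0,N]$. From $|\phi'|\le\sqrt{6\psi}$ we get
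$1+|\phi|\le C(1+N)e^{\gamma X^*}$. For finite $p$, the condition $u\le1$ and
(\ref{int}) then give
\begin{align}
E&\le\gamma bX+\tfrac12\gamma pX^*+o(N),\label{E}\\
\ln m&\le\gamma(2b-1)X+\gamma pX^*-3N+o(N).\label{lnm}
\end{align}

\medskip\noindent{\em (a) For $b<0$, the field $\phi$ converges.}
Take a small $\delta$ with $0<\delta<|x_0|$, and suppose that $X+\delta N$ is unbounded
above. There are then times $N_j\to\infty$ at which it attains its maximum over
$[0,N_j]$. At these times, using (\ref{x1}),
\[
x\ge-\delta,\qquad X^*\le X+\delta N,\qquad -\delta N\le X\le\gamma N/3+o(N).
\]
If dust is present, (\ref{lnm}) gives
$\ln m\le\gamma(2B-1)X+(\gamma p\delta-3)N+o(N)$ there. The condition $B<B_d$ is the same
as $\gamma^2(2B-1)/3<3$, so $m(N_j)\to0$ if $\delta$ is small enough. This is trivial
without dust.

Take $x_0+\eta=-\delta$ in (\ref{down}). Since $|m'|\le4m$, we have $m\le\kappa$ on the whole
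interval $[N_j-2/\kappa,N_j]$ for large $j$. Following (\ref{down}) backwards from
$N_j$ gives $x(N_j-2/\kappa)\ge2-\delta>1$, which is impossible. Hence $X\le C-\delta N$.
So $\psi$ decays exponentially, $\phi'$ is integrable, and Result 1 applies.

\medskip\noindent{\em (b) For $b\ge0$, the dust fraction $m$ decays exponentially.}
Here we may assume $\rho>0$ and $p<p_*$. Let $X^*(N)$ be attained at $N^*\le N$. Then
$X^*\le x_1N^*+o(N)$ and $0\le X^*-X\le N-N^*$. As $\gamma(1-2b)<1$, (\ref{lnm}) yields
\[
\ln m\le\gamma(2B-1)X^*-3N^*-2(N-N^*)+o(N).
\]
This proves the claim whenever $\gamma x_1(2B-1)<3$, that is, whenever
$(2B-1)\max(1,b)<3W$. For $b\le1$ this condition is $B<B_d$. For $b\ge\frac32$ it follows
from $B<B_a<2W/(2b-1)\le3W/2b$.

For $1<b<\frac32$ a better bound on $X$ is needed. Choose $k$ with
$\gamma(b-1)\le k\le\gamma/2$ and put $c_k=(\gamma+2k)/3$, so that $x_1<c_k<1$. By
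(\ref{con}) and (\ref{x}),
\be\label{ck}
(3-\epsilon)(c_k-x)-x'-k(1-x^2)=[k-\gamma(b-1)]u+(\gamma-k)z^2\ge0 .
\ee
Let $\mu=(1-\sqrt{1-c_k^2})/2k$. The quadratic $\mu k(1-x^2)-x(c_k-x)$ has a positive
leading coefficient and zero discriminant, so it is non-negative. At late times
$c_k-x$ is bounded below by a positive number, and (\ref{ck}) gives
\[
x\le\mu\,\big[3-\epsilon+(\ln(c_k-x))'\big].
\]
Since $3N-E$ is increasing, integration yields $X^*\le\mu(3N-E)+C$. Now apply
(\ref{E}) to one of the two terms $E$ in $\ln m=E+E-3N-\gamma X+C$. As $b>1$,
\begin{align*}
\ln m&\le-(3N-E)+\gamma(B-1)X^*+o(N)\\
&\le-[1-\gamma\mu(B-1)](3N-E)+o(N).
\end{align*}
Moreover $m\le1$ and (\ref{int}) imply $3N-E\ge N-C$. It is therefore enough to arrange
$\gamma\mu(B-1)<1$. For $1<b\le\frac76$, take
\[
k=\frac\gamma2\,\frac{3W-1}{3W+1},\qquad\text{which gives}\qquad
\gamma\mu=\frac{2}{3W-1}=\frac1{B_d-1}.
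\]
For $\frac76<b<\frac32$, take $k=\gamma/2$, which gives
$\gamma\mu=1-\sqrt{1-4/(3W)}\le1/B_a$. Both choices are admissible, and the claim follows.

\medskip\noindent{\em (c) For $b\ge0$, the mean expansion is accelerated.}
We now have $m$ integrable and $\limsup x\le x_0<c$. Move the origin of $N$ so that
$c-x\ge\gamma/6$ for $N\ge0$. Equations (\ref{con}) and (\ref{x}) give
$(3-\epsilon)(c-x)=x'+\gamma(1-x^2)+O(m)$. Hence
\be\label{eps}
\epsilon=f(x)+(\ln(c-x))'+O(m),
\ee
where
\be
f(x)=3-\gamma\,\frac{1-x^2}{c-x}=3-\gamma(c+x)-\gamma\,\frac{1-c^2}{c-x}.
\ee
Because $|c|<1$, $f$ is strictly decreasing and concave for $x<c$. Jensen's
inequality applied to (\ref{eps}) gives
\be\label{jen}
E/N\le f(X/N)+o(1).
\ee
Neither $V$ nor its derivatives appear in this inequality.

Since $f(0)=3b/(b+1)\ge0$ and $f(x_0)=\gamma bx_0$, for each finite $p\ge0$ the equation
\be\label{xp}
f(x_p)=\gamma Bx_p
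\ee
has exactly one root below $c$, and it lies in $[0,x_0]$. Put $x_\infty=0$ and
\be\label{qp}
q_p=\frac{f(x_p)-1}{1-\gamma x_p},\qquad\text{so that}\qquad
q_\infty=\frac{2b-1}{b+1}=\frac{2\beta+3}{\beta+3}.
\ee
The inequality $f(x)<1$ is equivalent to $(1-\gamma x)^2<1-(2b-1)/W$. For $b>\frac12$ it
therefore holds exactly when $x$ exceeds $1/(\gamma B_a)$, a point at which $f=1$.
Comparing with (\ref{xp}), we see that for finite $p$ one has $q_p<0$ if and only if
$B<B_a$. (For $b\le\frac12$, $q_p<0$ for all finite $p$.) Taking $p=0$, where $q_p$ is the $q_0$ of
(\ref{q0}), shows that $B_a>b$, and hence $p_*>0$.

There is a sequence $N_j\to\infty$ along which $X^*-X=o(N)$. Otherwise $X\le X^*-\delta N$
at all late times, for some $\delta>0$. Then $X^*$ would be eventually constant, $\psi$ would
decay exponentially and $\phi$ would converge. Result 1 would give $X/N\to x_0\ge0$,
a contradiction.

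Pass to a subsequence on which $X/N\to\xi$ and $E/N\to\epsilon_*$. Then $0\le\xi\le x_0$ and
$\bar q\to(\epsilon_*-1)/(1-\gamma\xi)$. If $\xi\ge x_p$, (\ref{jen}) gives
$\epsilon_*\le f(x_p)<1$, and the limit of $\bar q$ is at most $q_p$. If $\xi<x_p$, then $p$ is
finite and (\ref{E}) gives $\epsilon_*\le\gamma B\xi$. The function
$(\gamma B\xi-1)/(1-\gamma\xi)$ is monotone in $\xi$, with the values $-1$ at $0$ and $q_p$ at
$x_p$. In both cases the limit is at most $\max(q_p,-1)$.

Finally, for finite $p$, (\ref{E}) and $\limsup x\le x_0$ give $\limsup E/N\le bB/W$.
Collecting (a), (b) and (c), we obtain the main result.

\medskip\noindent{\bf Result 2.} {\em Let (\ref{win}) hold. Suppose either that
$V\in{\cal V}_p$ with $p<p_*$, or that $V$ is any positive potential, $\rho=0$ and
$\beta<-3/2$ (the case $p=\infty$). Then every expanding solution has $m\to0$ and
accelerates in the mean. For $\beta<-2$, $\phi$ converges and (\ref{q0}) holds. For
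$\beta\ge-2$,
\be
\liminf_{a\to\infty}\bar q\le\max(q_p,-1)<0 ,
\ee
and if in addition $p$ is finite and $bB<W$, then also $\limsup\bar q<0$.}

\case{III. Power law, exponential and steeper tails :-}
For a regular tail, $q$ itself converges. Let $b\ge0$. Suppose that $V\to0$ as
$\phi\to+\infty$, with $V_\phi<0$ for large $\phi$, and that the tracker function of \cite{swz}
has a limit,
\be\label{Gam}
\Gamma=\frac{VV_{\phi\phi}}{V_\phi^2}\to1+\frac1p,\qquad 0<p\le\infty .
\ee
Examples are $\phi^{-p}$ and, for $p=\infty$, $e^{-\lambda\phi}$, $e^{-\phi^2}$ and
$\exp(-e^\phi)$. As $\phi\to-\infty$, let $V$ either stay away from zero or have a tail
of the same kind.

A solution not covered by Result 1 goes arbitrarily far down one tail, say the
right one. Once $\dot\phi>0$ on this tail, (\ref{kg}) shows that $a^3\dot\phi$ increases. So
$\phi\to\infty$, with $z>0$ and $\Lambda>0$ at late times. For finite $p$, the identity
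$(-V/V_\phi)_\phi=\Gamma-1$ gives $\ln V/\ln\phi\to-p$. Hence, if $p<p_*$, step II(b) applies
with a slightly larger exponent, and $m$ is integrable. From now on we use only the
integrability of $m$.

Put $\hat\sigma=2(\Gamma-1)/\gamma$, which tends to $\sigma=2/(\gamma p)\ge0$. Then
\be\label{Lam}
\Lambda'=\gamma\Lambda(x-\hat\sigma\Lambda z).
\ee
Define
\[
v(x)=\tfrac13+\sigma(x_0-x),\qquad s=\frac z\Lambda-v(x),\qquad P=e^{3N-E}.
\]
For a pure power law, $s$ is equivalent to the variable $T$ of \cite{ghr}. Equations
(\ref{x}), (\ref{z}) and (\ref{Lam}) give
\be\label{Ps}
[P(x-x_0)]'=-\gamma Pz^2+O(Pm),\qquad (Ps)'=\gamma(\hat\sigma-\sigma)Pz^2+O(Pm).
\ee
The increasing function $P$ is unbounded. Otherwise $u$ would be integrable, and so would
$z^2$ by the first of (\ref{Ps}). Then $1-x^2$ would be integrable, and (\ref{x1}) would force
$x\to-1$. This would make $\phi$ converge, which it does not.

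Since $P\uparrow\infty$ and $m$ is integrable, $\int_0^NPm\,dN=o(P)$. The first of (\ref{Ps})
then gives $\int_0^NPz^2dN=O(P)$, and the second gives $s\to0$.

As $\limsup x\le x_0$, we have $v\ge\frac13-o(1)$, so $\Lambda=z/(v+s)$ is bounded. Thus
$(x,\Lambda)$ approaches the compact set
\[
K=\{x\le x_0,\ \Lambda\ge0,\ x^2+\Lambda^2v(x)^2\le1\},
\]
and it obeys, up to terms tending to zero, the plane system
\be\label{plane}
x'=3u(x_0-x)-\gamma z^2,\qquad \Lambda'=\gamma\Lambda D .
\ee
In (\ref{plane}) it is understood that $z=\Lambda v(x)$, $u=1-x^2-z^2$ and
$D=x-\sigma\Lambda z$. This system implies $u'=6u(x-x_0)D$, and $K$ is forward invariant
under it. Consider
\be
M=u\,\Lambda^{2b}(1+\sigma^2\Lambda^2)^{-B},
\ee
where the last factor is omitted if $p=\infty$. Using $\gamma b=3x_0$ and
$\gamma(B-b)\sigma^2=\sigma$, we find along (\ref{plane})
\be\label{M}
\frac{M'}{M}=6(x-x_0)D+2D\,\frac{3x_0-\sigma\Lambda^2}{1+\sigma^2\Lambda^2}
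=\frac{6D^2}{1+\sigma^2\Lambda^2}.
\ee

If $D=0$ on a time interval of an orbit in $K$, then $\Lambda$ is constant, and
$x=\sigma\Lambda^2v(x)$ fixes $x$. The orbit is then an equilibrium, and (\ref{eps}) gives
$3x^2+3z^2=f(x)$. If $\sigma>0$, the relation $\sigma z^2=xv$ gives $3x^2+3z^2=\gamma Bx$. If
$\sigma=0$, then $x=0$. In both cases $x=x_p$, and $z$ and $\Lambda$ are determined. So there
is at most one such point $Q$. By (\ref{M}), any point where $M$ attains its positive maximum
on $K$ is of this kind. Hence $Q$ exists and is the only maximum.

For $Y\in K$, let $F(Y)$ be the integral of the right side of (\ref{M}) over one unit of
$N$ along the orbit of (\ref{plane}) starting at $Y$. The function $F$ is continuous, and it is
positive except at $Q$.

Now let $L=\ln M$ be evaluated on the true solution, with its true $u>0$ and
$\Lambda>0$. By (\ref{u}) and (\ref{Lam}), $L'$ equals the right side of (\ref{M}) up to
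$o(1)$. Let $Y_N$ be a point of $K$ nearest to $(x(N),\Lambda(N))$. Continuous dependence
on the data and on the vector field gives
\[
L(N+1)-L(N)=F(Y_N)+o(1),\qquad e^{L(N)}=M(Y_N)+o(1).
\]
For any $\eta>0$, $F$ has a positive minimum on the compact part of $K$ where
$M\le e^{-\eta}M(Q)$. At late times, therefore, $L$ rises by a fixed amount in every unit
step that begins below $\ln M(Q)-2\eta$, and it never falls by more than $o(1)$ within a
step. It follows that $L\to\ln M(Q)$ and $(x,\Lambda)\to Q$. Then $x'\to0$, and (\ref{q})
gives $q\to q_p$.

It remains to consider dust when $p=\infty$. For $0<b<1$, take $(x,\Lambda,s,m)$ as
variables. At $Q$ one has $\epsilon=3b/(b+1)$ and $\Lambda^2=9b/(b+1)$, and the linearization
with $\hat\sigma=0$ is block triangular. Its eigenvalues are $2\epsilon-3$, $\epsilon-3$ and the
roots $\nu$ of
\[
\nu^2+(3-\epsilon)\nu+2\gamma^2b=0 .
\]
All have negative real parts. Far down the tail, $\hat\sigma$ is and remains uniformly small.
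A solution that starts there close enough to this sink therefore stays close to it, and its
$m$ decays exponentially.

\medskip\noindent{\bf Result 3.} {\em Let (\ref{win}) hold, with $\beta\ge-2$ and $V$ as
above. Every expanding solution either obeys (\ref{q0}) or runs down a tail. In the
latter case $q\to q_p$ and $x\to x_p$, provided that $p<p_*$ or $\rho=0$. For $p=\infty$ the
limits are
\be\label{self}
q\to\frac{2\beta+3}{\beta+3},\qquad \frac{\dot\psi}{H\psi}\to0,\qquad
\psi\Big(\frac{V_\phi}{V}\Big)^2\to\frac{6(\beta+2)}{\beta+3},
\ee
and for $-2<\beta<-1$ they also hold on a non-empty open set of initial data with dust.}

\medskip
The last limit in (\ref{self}) displays the mechanism. The slope felt by $\phi$ is
$\sqrt\psi\,|V_\phi|/V$. If this is too large, the term $-\dot\phi^2$ in (\ref{bde}) lowers
$\psi$ until the slope takes a value fixed by $\beta$ alone.

\case{IV. Failure beyond the threshold :-}
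Any values of $(x,z,u,m)$ obeying (\ref{con}) with $u>0$, $m\ge0$ can be realized at
given $\phi$ and $\psi$, by the choice of $h$. Where $V_\phi<0$, any $\Lambda>0$ can be realized by the choice
of $\psi$. Below, a power law potential is understood for $\phi\ge1$, and is continued to
$\phi<1$ as a smooth function with a positive lower bound.

First let $b^2\ge W$, and take $V$ constant and $z=m=0$. Then $x'=3(1-x^2)(x_0-x)$. If
$|x_0|<1$, the solution $x=x_0$ has $\epsilon=b^2/W\ge1$ and $q\ge0$. If $|x_0|\ge1$, then
$x^2\to1$ and $q$ has a positive limit.

Next let $b^2<W$. For $V=\phi^{-p}$ and $V=e^{-\phi}$ the function $\Gamma$ is constant, so
for $b>0$ the point $Q$ is an exact dust-free solution. It has $q\ge0$ in the first case if
$B\ge B_a$, and in the second if $b\ge\frac12$.

There remains the range $B_d<B<B_a$. Here $b<\frac76$, since otherwise $B_a<3W/2<B_d$.
For small $d>0$ put
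\[
x=\frac\gamma3-d,\qquad u=\frac{3d(1-\gamma x)}{2\gamma(2-b)},\qquad z=\sqrt{u+xd},\qquad
\Lambda=\frac{\epsilon-\gamma bx}{z},
\]
and fix $m>0$ by (\ref{con}). Substitution gives $2\epsilon=3+\gamma x$ and $x'=m'=u'=0$, and
hence $z'=0$. Equation (\ref{Lam}) gives $\Lambda'=0$ for $V=\phi^{-r}$, where
\[
b+\frac r2=\frac12+\frac{3}{2\gamma x}.
\]
The right side decreases to $B_d$ as $d\to0$. So $0<r<p$ for small $d$, and this potential belongs
to ${\cal V}_p$. The solution has $\epsilon>3/2$ and decelerates for ever.

\medskip\noindent{\bf Result 4.} {\em If $(\beta+2)^2\ge2\omega+3$, or if (\ref{win}) holds and
$p>p_*$, some $V\in{\cal V}_p$ has an expanding solution with $q\ge0$ at all late times.
Together with Result 2, the examples also show that all expanding dust-free solutions
for all positive potentials accelerate in the mean if and only if}
\be
-2-\sqrt{2\omega+3}<\beta<-\tfrac32 .
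\ee

\case{V. Early oscillation :-}
We return to (\ref{win}), with any positive $V$ and any $\rho\ge0$. Equation (\ref{kg}) gives
\be\label{J}
J'=-3(1-cx)\,\psi^\beta\dot\phi^2,\qquad J=V+\tfrac12\psi^\beta\dot\phi^2 .
\ee
If $\phi$ is not constant, uniqueness for (\ref{kg}) shows that the zeros of $\dot\phi$ are
simple. As $|cx|<1$, $J$ is then strictly decreasing. At a turning point $J=V$, and afterwards
$V\le J$ is smaller, so $\phi$ can never return to that point. After two successive turning
points it is confined between them, and Result 1 applies.

Such histories exist for every $V$ with a local minimum $\phi_0$ at which
$V_{\phi\phi}>0$. For $\phi\equiv\phi_0$ we have $z=0$, and (\ref{x}) and (\ref{m}) form a closed
system. It has the equilibrium $x=\gamma/3$, $u=0$, which is Nariai's dust solution
\cite{nariai} with $q=(\omega+2)/(2\omega+2)$. A solution starting with small enough $u>0$
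stays near it for any prescribed number of e-folds. A small displacement $\chi=\phi-\phi_0$
obeys, to first order,
\[
\chi''+(3-\epsilon-2\gamma x)\chi'+3\psi u\,\frac{V_{\phi\phi}(\phi_0)}{V(\phi_0)}\,\chi=0 .
\]
The initial value of $\psi$ can be varied without changing $x$, $u$ and $m$, and it
multiplies the last coefficient. By Sturm's comparison theorem, $\chi$ has as many zeros in
the prescribed interval as we please once this value is large. The zeros are simple, so they
persist for the full equations at small amplitude and under small changes of all the data.

\medskip\noindent{\bf Result 5.} {\em Let (\ref{win}) hold and let $V$ be any positive
potential. Every expanding solution in which $\dot\phi$ vanishes twice ends in the
acceleration (\ref{q0}), with $m\to0$. If $V$ has a non-degenerate local minimum, an open set of
such solutions first passes through a decelerated dust era of any prescribed length,
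containing any prescribed number of oscillations.}

\section{Conclusion}
The exact solutions met above are not the new element. The power law (\ref{q0}) is that
of extended inflation \cite{la,holman}, and its stability in the presence of matter for constant $V$
is studied in \cite{mf}. The point $Q$ is a scaling solution of the general kind discussed in
\cite{crs}. The value $q_\infty$ also appears for the non-geodesic attractor of
\cite{sonner,cicoli,ramos}, but that attractor has a running dilaton and needs $b(b+1)>3W$,
which (\ref{win}) excludes. The aim of bounding the expansion for all initial data follows
\cite{stt}, and case III builds on the reduction used in \cite{ghr}. What is added here is a
proof of acceleration for an arbitrary potential, the exact threshold (\ref{pstar}) in the presence
of dust, and global convergence under the purely asymptotic condition (\ref{Gam}).

The scenario of \cite{bd} is thereby established in a stronger form, with two changes.
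An exponential expansion does not require an exponential potential, as Result 1 shows. Also,
by (\ref{J}), a field which has oscillated cannot later leave its well. What grows is its share of the
energy, and this needs no condition on the derivatives of $V$.

A large $\omega$ causes no difficulty. The solar system bound $\omega>4\times10^4$
\cite{cassini} makes (\ref{win}) true for all $|\beta+2|<280$, and gives $p_*>2.4\times10^5$ for
$\beta\le-1$. With $G\propto1/\psi$, the limiting value of $|\dot G/GH|$ in Results 1 and 3 is at
most $2|b|/(W-b)$, about $2.5\times10^{-5}|b|$ at this bound. Lunar laser ranging allows about $10^{-3}$
\cite{llr}. For comparison, the power law solution $a\propto t^n$, $\psi\propto t^{2-3n}$ of \cite{bd}
has $\dot G/GH=3-2/n>1$.

Some limitations should be stated. For a general runaway potential with $\beta\ge-2$, the
acceleration is proved in the mean, and recurrent periods of deceleration are not excluded.
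The borderline $p=p_*$ is left open when $B_d<B_a$. For $-2<\beta<-1$ one has $q_0<-1$, so the
solutions of Result 1 reach $a=\infty$ in a finite proper time. The results concern the
homogeneous flat background and are asymptotic. For large $\omega$, the approach to (\ref{self}) takes
a number of e-folds of order $\omega$, and the epoch at which the acceleration begins still depends on
the scale of $V$.

\end{document}
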